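# General Solution and Cauchy Problem for Supersymmetric Self-Dual Gauge Fields in 2+2 Dimensions

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

The $N$-extended supersymmetric self-dual Yang-Mills equations in flat space-time of signature $(2,2)$ are solved in the class of all smooth fields, for every $N$ and every compact gauge group. No analyticity, smallness or fall-off is assumed. Every global solution is shown to come from one unconstrained real superfunction on real supertwistor space, and the redundancy of this description is determined. The Cauchy problem in one of the two times is then treated. Uniqueness is proved, and a necessary and sufficient condition on the data for existence is found. Data of any size that are holomorphic in a strip of half-width $T$ in the second time are shown to evolve without singularities for the time $T$, which is optimal.

## 1. Introduction

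Field equations with two times are much easier to write down than to solve. The best motivated example is the self-dual Yang-Mills (SDYM) theory, which describes $N=2$ strings [1] and generates many integrable systems. Ketov, Nishino and Gates [2] supersymmetrized it by a Majorana-Weyl (MW) condition on the superfield strength, and wrote down the $N=1$ and $N=2$ models. They left the meaning of the second time aside. The $N=4$ model was given by Siegel [3], and the models with arbitrary $N$ by Devchand and Ogievetsky [4].

Less is known about the solutions. Ward's twistor construction [5] and its supersymmetric versions [6] describe *analytic* fields, whereas a smooth field in $2+2$ dimensions need not be analytic. Smooth solutions can be produced from a positive hermitian matrix on real twistor space [7]. The strongest completeness theorem known to us is Mason's [8]. It classifies the $N=0$ fields that extend smoothly to the compactification $S^2\times S^2$, by such a matrix together with a holomorphic bundle on ${\bf CP}^3$. This extension is a fall-off condition. It excludes the non-flat fields with a translational symmetry, which are the ones behind the familiar integrable reductions. The Cauchy problem has been studied for the *linear* ultrahyperbolic equation [9], and for the reduction of SDYM in which the second time is absent [10]. We know of no results for the unreduced equations.

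In this Letter we remove the restrictions of analyticity and fall-off, for all $N$. The main step (Theorem 1) is that the linear system of any smooth solution has a global fundamental solution, holomorphic in the spectral disc and smooth up to its boundary. For a *single* transport equation on a surface, results of this type are due to Novikov [11] for small fields, and to Eskin and Ralston and to Bohr and Paternain [12] for large ones. Our problem is overdetermined and non-compact, and we proceed differently, by adapting the methods of Koszul-Malgrange and Cartan [13].

In sect. 4 we deduce the general solution (Theorem 2). In sect. 5 we prove uniqueness for the Cauchy problem, an exact criterion for existence, and a large-data existence theorem (Theorems 3–5). To our knowledge these five statements are new even for $N=0$.

## 2. Superspace constraints

We use the coordinates $z=x+iy$ and $w=t+is$, with the metric $|dz|^2-|dw|^2$, and put
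$$z=\zeta^1+i\zeta^2,\qquad w=\zeta^1-i\zeta^2 .$$
A MW spinor has the components $(\theta,\bar\theta)$ [2]. The chiral superspace therefore has the coordinates $\zeta^I=(\zeta^1,\zeta^2,\theta^1,\dots,\theta^N)$ and their conjugates. For a complex parameter $\lambda$ we define
$$X_I={\partial\over\partial\bar\zeta^I}-\lambda{\partial\over\partial\zeta^I},\qquad \omega^I=\zeta^I+\lambda\bar\zeta^I,\qquad X_I\,\omega^J=0 .\tag{2.1}$$
The odd $X_I$ are also denoted by $V_i$.

A *solution* is a smooth real superconnection $A$ satisfying
$$[\nabla_I,\nabla_J\}=0\quad\hbox{for all }\lambda,\qquad \nabla_I=X_I+A(X_I).\tag{2.2}$$
These are the chiral superspace constraints of ref. [4], where they are shown to be equivalent to the component field equations for every $N$. For $N=1,2$ they are the chiral form of the MW constraints of ref. [2]. Their purely bosonic part is $F_{zw}=F_{\bar z\bar w}=0$, $F_{z\bar z}=F_{w\bar w}$, or
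$$F_{ts}=F_{xy},\qquad F_{tx}=F_{sy},\qquad F_{ty}=F_{xs}.\tag{2.3}$$

Let $D=\{|\lambda|<1\}$. On its boundary we have
$$\overline{X_I}=-\bar\lambda X_I\qquad(|\lambda|=1).\tag{2.4}$$
There $X_1$ and $X_2$ span a real null plane, called an $\alpha$-plane.

Superfields take values in the real Grassmann algebra $\Gamma$ generated by the real and imaginary parts of the $\theta^i$ and by finitely many auxiliary odd constants. Complex conjugation fixes $\Gamma$ and does not reverse products.

Unless stated otherwise, the gauge group $G$ is compact and connected, and is realized inside $SO(m)$. We write $\mathfrak G$ for the even part of $\mathfrak g\otimes\Gamma$, and $\mathcal G$ for the group of matrices $g\,e^\xi$ with $g\in G$ and $\xi\in\mathfrak G$ nilpotent. Their complexifications are $\mathfrak G_c$ and $\mathcal G_c$. The real elements of $\mathcal G_c$ form $\mathcal G$.

We need three standard facts.

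**(a)** *Every smooth loop in $\mathcal G_c$ is uniquely a product $\Psi b$, where $\Psi$ is a loop in $\mathcal G$ with $\Psi(1)=1$, and $b$ extends to a holomorphic map $D\to\mathcal G_c$. The factors depend smoothly on parameters.*

For $G_c$ this is the Iwasawa decomposition of loops (ref. [14], Theorem 8.1.1 and sect. 8.6). The nilpotent terms are added order by order. At each order one splits a Fourier series into a real loop vanishing at $1$ and a part holomorphic in $D$.

**(b)** *The map $(u,h)\mapsto ue^{ih}$ is a diffeomorphism $\mathcal G\times\mathfrak G\to\mathcal G_c$.*

This is the polar decomposition, extended to $\Gamma$ by terminating Taylor series.

**(c)** *Let $\psi$ be an invertible solution of $\bar\partial\psi+\beta\psi=0$ on the Riemann sphere, with $\beta$ valued in $\mathfrak G_c$. If $\psi=1$ at one point, then $\psi$ is valued in $\mathcal G_c$.*

Indeed, the reductive group $G_c$ is the stabilizer of a vector $v$ in some representation $\rho$ of $GL(m,{\bf C})$. The function $\rho(\psi)^{-1}v$ is holomorphic, hence equal to $v$.

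## 3. Holomorphic frames

A *frame* of $A$ over an open set $U\subset{\bf R}^{2,2}$ is a smooth map $f:U\times\bar D\to\mathcal G_c$, holomorphic in $\lambda\in D$, with $\nabla_If=0$ for all $I$. A frame of $A=0$ is called a *twistor function*. If $f$ and $f'$ are frames of $A$, then $f'^{-1}f$ is a twistor function. Everything in this section also holds for $G=GL(m,{\bf R})$, $G_c=GL(m,{\bf C})$.

**Theorem 1.** *A solution defined near a point has a frame near that point. A solution on ${\bf R}^{2,2}$ has a frame over all of ${\bf R}^{2,2}$.*

The odd equations are easily disposed of. In the odd coordinates $\eta^i=\theta^i+\lambda\bar\theta^i$ and $\bar\theta^i$ we have $V_i=\partial/\partial\bar\theta^i$. By eq. (2.2), parallel transport along the $\bar\theta^i$ extends any function given at $\bar\theta=0$ to a unique solution $f$ of the odd equations. For $j=1,2$, the functions $\nabla_jf$ obey the same odd equations, so they vanish if they vanish at $\bar\theta=0$.

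It is thus enough to solve two commuting equations,
$$(X_j+\alpha_j)f=0,\qquad j=1,2,\tag{3.1}$$
in which the $\eta^i$ are merely Grassmann constants. We fix a hermitian norm on the finite-dimensional algebra of coefficients, and let $|\beta|$ be the norm of left multiplication by $\beta$. In the rest of this section, all functions of $\lambda$ are smooth on $\bar D$ and holomorphic in $D$.

**Lemma 1.** *Let $B$ be a closed disc of radius $r$ in the $\zeta$-plane, and $X=\partial_{\bar\zeta}-\lambda\partial_\zeta$. Let $\beta(\zeta,\zeta',\lambda)$ be smooth, valued in $\mathfrak G_c$ and supported in the interior of $B$, with $|\beta|\le 1/(8r)$. Then $X\psi+\beta\psi=0$ has a smooth $\mathcal G_c$-valued solution on $B$. If $X'=\partial_{\bar\zeta'}-\lambda\partial_{\zeta'}$ annihilates $\beta$, it also annihilates $\psi$.*

*Proof.* For $|\lambda|<1$, let $\Pi$ be convolution with the fundamental solution $E=1/[\pi(\zeta+\lambda\bar\zeta)]$ of $X$. In suitably rotated real coordinates, $X$ equals
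$$\tfrac12\left[(1+|\lambda|)\,\partial_{\xi_1}+i(1-|\lambda|)\,\partial_{\xi_2}\right]$$
up to a phase. The Fourier transform of $E$ in $\xi_2$ is therefore the decaying Green function of a first-order ordinary differential operator, and its modulus is at most 2. Plancherel's theorem in $\xi_2$ and the Schwarz inequality in $\xi_1$ give
$$\|\Pi u\|_{L^2(B)}\le 4r\,\|u\|_{L^2(B)}\tag{3.2}$$
for $u$ supported in $B$, *uniformly* in $\lambda$.

The operator $\Pi$ commutes with derivatives in $\zeta,\zeta'$ and their conjugates. Since $\partial_\lambda E=\partial_\zeta(\bar\zeta E)$, we also have
$$(\partial_\lambda\Pi)u=\bar\zeta\,\Pi(\partial_\zeta u)-\Pi(\bar\zeta\,\partial_\zeta u).\tag{3.3}$$
Hence each derivative of $\Pi u$ is bounded, uniformly in $\lambda$, by finitely many derivatives of $u$.

By eq. (3.2), the equation
$$\psi+\Pi(\beta\psi)=1\tag{3.4}$$
has a unique solution in $L^2(B)$, and $\|(1+\Pi\beta)^{-1}\|\le2$. For $|\lambda|<1$ this solution is holomorphic in $\lambda$, and smooth by ellipticity.

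Now differentiate eq. (3.4). We argue by induction, first on the number of $\lambda$-derivatives and then on the number of other derivatives. The operator $1+\Pi\beta$, applied to a given derivative of $\psi$, yields only terms that have already been bounded. All derivatives of $\psi$ are thus bounded in $L^2(B)$, uniformly in $\lambda$ and locally uniformly in $\zeta'$. By the Sobolev embedding, $\psi$ is smooth up to $|\lambda|=1$.

For $|\lambda|<1$, eq. (3.4) extends $\psi$ to the whole plane, with $\psi\to1$ at infinity. Liouville's theorem in the variable $\zeta+\lambda\bar\zeta$ gives $\det\psi=\exp(-\Pi\,{\rm tr}\beta)$. So $\psi$ is invertible, on the boundary of $D$ as well. It is valued in $\mathcal G_c$ by (c). Finally, $X'\beta=0$ implies $(1+\Pi\beta)X'\psi=0$, so that $X'\psi=0$. ∎

The local part of Theorem 1 follows at once. Cut $\alpha_1$ off in a small disc of the $\zeta^1$-plane. Lemma 1 gives $\psi_1$ with $(X_1+\alpha_1)\psi_1=0$ near the given point. By integrability, $\alpha_2'=\psi_1^{-1}(X_2+\alpha_2)\psi_1$ obeys $X_1\alpha_2'=0$ there. Cutting $\alpha_2'$ off in a small disc of the $\zeta^2$-plane, we find $\psi_2$ with $(X_2+\alpha_2')\psi_2=0$ and $X_1\psi_2=0$. Then $\psi_1\psi_2$ is a frame.

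To pass to large sets we need an approximation theorem.

**Lemma 2.** *Let $K=K_1\times K_2$ be a product of closed solid ellipses in the $\zeta^1$- and $\zeta^2$-planes. A twistor function defined near $K$ is a limit in $C^\infty(K\times\bar D)$ of global twistor functions.*

*Proof.* First, consider a vector-valued solution of $Xu=0$ near one ellipse, possibly depending smoothly on a parameter. An orientation-preserving real affine map of $\zeta$, accompanied by a Möbius map of $D$, turns the ellipse into a disc centred at $0$. It changes $X$ only by a non-vanishing factor, and $\omega=\zeta+\lambda\bar\zeta$ only by an invertible affine substitution holomorphic in $\lambda$.

For the disc, the rotations $(\zeta,\lambda)\to(e^{i\phi}\zeta,e^{2i\phi}\lambda)$ preserve the equation. The Fejér means of $u$ with respect to $\phi$ converge to $u$ in $C^\infty$. For $|\lambda|<1$, the $n$-th Fourier component is holomorphic in $(\omega,\lambda)$ on a connected domain containing the origin. Its Taylor series contains only the finitely many monomials $\omega^p\lambda^q$ with $p+2q=n$, so it is a polynomial. Thus $u$ is a limit of polynomials in $\omega$, with coefficients depending on $\lambda$ and smoothly on the parameter.

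Second, let $X_1u=X_2u=0$ near $K$. On a slightly larger product, approximate $u$ by
$$v=\sum_p(\omega^1)^p\,c_p(\zeta^2,\lambda).$$
Then $X_2v$ is small there. Let $\chi(\zeta^2)$ be a fixed cut-off equal to 1 near $K_2$, and let $\Pi$ act in $\zeta^2$. Replace each $c_p$ by $c_p-\Pi(\chi X_2c_p)$. This changes $v$ by $-\Pi(\chi X_2v)$, which is small by eqs. (3.2) and (3.3). The new coefficients are annihilated by $X_2$ near $K_2$, so they can be approximated by polynomials in $\omega^2$. Hence $u$ is a limit of global solutions.

Third, let $k$ be a twistor function, and take the origin at the centre of $K$. The twistor functions $k_\tau(\zeta,\lambda)=k(\tau\zeta,\lambda)$, $0\le\tau\le1$, join $k$ to the global function $k_0$. So $k$ is $k_0$ times a finite product of twistor functions close to 1. Their logarithms are $\mathfrak G_c$-valued solutions of $X_1u=X_2u=0$. We approximate these by the second step and exponentiate. ∎

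Call a compact set *good* if $A$ has a frame near it.

**Lemma 3.** *Let $R',R''$ be closed rectangles in the $\zeta^1$-plane, lying on opposite sides of a common side $\ell$. Let $K_2$ be a closed disc or a point. If $R'\times K_2$ and $R''\times K_2$ are good, so is their union. The same holds with the two planes exchanged.*

*Proof.* Let $f',f''$ be the frames. The twistor function $k=f'^{-1}f''$ is defined near $K_1\times K_2'$, where $K_1$ is a thin ellipse containing $\ell$ in its interior and $K_2'$ is a disc slightly larger than $K_2$.

Choose a function $\chi$ of the coordinate normal to $\ell$, which passes from 0 on the $R'$ side to 1 on the $R''$ side within a thin strip. Choose also a cut-off $\chi_0(\zeta^1)$ equal to 1 near $R'\cup R''$. We take its support so close to this rectangle that the frames are defined where needed, and that it meets the strip only inside $K_1$.

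By Lemma 2 there is a global twistor function $\gamma$ with $\gamma^{-1}k=e^u$ on $K_1\times K_2'$, where $u$ is as small as we like. The function
$$f=f'\gamma\,e^{\chi u}$$
equals $f'\gamma$ on one side of the strip and $f''$ on the other. Since $X_ju=0$, it obeys
$$\nabla_1f=f\,(X_1\chi)\,u,\qquad\nabla_2f=0 .$$
For small $u$, Lemma 1 applies to $\beta=\chi_0(X_1\chi)u$, and $X_2\beta=0$. The product $f\psi$ is the required frame. ∎

We can now finish the proof of Theorem 1. Points are good. Fix a point $p$ of the $\zeta^2$-plane and divide a large square of the $\zeta^1$-plane into squares so small that their products with $\{p\}$ are good. Joining the squares into rows, and the rows to each other, we find that $K_1\times\{p\}$ is good for every disc $K_1$. Repeating this in the second plane, we find that every product of two discs is good.

Let $K^{(n)}$ be an exhaustion by such products, with frames $f_n$. By Lemma 2 we may multiply $f_{n+1}$ on the right by a global twistor function, so that $f_{n+1}-f_n$ and $f_{n+1}^{-1}-f_n^{-1}$ have norm less than $2^{-n}$ in $C^n(K^{(n)}\times\bar D)$. The limit of the $f_n$ is a global frame. ∎

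## 4. General solution

The real supertwistor space of ${\bf R}^{2,2}$ is
$$P=\{(\lambda,\omega^I):\ |\lambda|=1,\ \omega^I=\lambda\,\overline{\omega^I}\},$$
of dimension $3|N$. A function on $P$ is the same thing as a function of the $\zeta^I,\bar\zeta^I$ and of $\lambda\in S^1$ annihilated by all $X_I$.

Solutions are recovered from loops by the usual reflection argument [7,8], which we use in the following form.

**Lemma 4.** *Let $\mathcal B(\lambda)$, $|\lambda|=1$, be a smooth family of real superconnections whose curvatures vanish on all pairs $X_I,X_J$. If the $\mathcal B(X_I)$ extend holomorphically to $D$, then $\mathcal B(X_I)=A(X_I)$ for a unique solution $A$.*

*Proof.* Write $\mathcal B(X_I)=\sum_{n\ge0}c_n\lambda^n$. By eq. (2.4), its conjugate is $-\lambda^{-1}\mathcal B(X_I)$. Hence $c_1=-\bar c_0$, and $c_n=0$ for $n\ge2$. So $\mathcal B(X_I)=A(X_I)$ for a real $A$ independent of $\lambda$. Eq. (2.2) then holds on the circle, and therefore for all $\lambda$. ∎

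Let $h$ be an *arbitrary* smooth $\mathfrak G$-valued function on $P$. At each point we factorize $e^{ih}=\Psi b$ by (a). Since $X_Ih=0$, the flat real connection $\Psi^{-1}d\Psi$ satisfies $\Psi^{-1}X_I\Psi=-(X_Ib)b^{-1}$, which is holomorphic in $D$. Lemma 4 yields a global solution $A_h$ with the frame $b$:
$$A_h(X_I)=-(X_Ib)\,b^{-1},\qquad \bar b^{-1}b=e^{2ih}\quad\hbox{on }|\lambda|=1.\tag{4.1}$$
For $N=0$ this is the construction of refs. [7,8]. What Theorem 1 adds is that it misses nothing.

**Theorem 2.** *For every $N$ and every compact connected $G$, each smooth solution on ${\bf R}^{2,2}$ is gauge equivalent to some $A_h$. The solutions $A_h$ and $A_{h'}$ are gauge equivalent if and only if*
$$e^{2ih'}=\bar k^{-1}e^{2ih}\,k\tag{4.2}$$
*on $|\lambda|=1$, for some global twistor function $k$.*

*Proof.* Let $f$ be a global frame of $A$. On the circle, $\bar f$ also satisfies $\nabla_I\bar f=0$, by eq. (2.4). So $\bar f^{-1}f$ is annihilated by the $X_I$. Write $f=ue^{ih}$ by (b). Then $\bar f^{-1}f=e^{2ih}$, and taking the logarithm shows that $h$ is a function on $P$.

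Put $u_1=u|_{\lambda=1}$. The factorization of $e^{ih}$ is
$$e^{ih}=(u^{-1}u_1)\,(u_1^{-1}f).$$
Thus $b=u_1^{-1}f$, and $A_h$ is the gauge transform of $A$ by $u_1$.

If a gauge transformation $g$ takes $A_h$ to $A_{h'}$, then $b'=gbk$ for a twistor function $k$, and eq. (4.2) follows from eq. (4.1). Conversely, eq. (4.2) says that $g=b'(bk)^{-1}$ is real on the circle. Being holomorphic in $D$, it is independent of $\lambda$, and it takes $A_h$ to $A_{h'}$. ∎

In particular, the holomorphic bundle in Mason's classification is not needed on ${\bf R}^{2,2}$. It is absorbed into the behaviour of $h$ at infinity.

## 5. Cauchy problem

We evolve in $t$ from the hyperplane $\Sigma=\{t=0\}$, which keeps the second time $s$ and all odd coordinates. The span of $X_1,X_2$ has the basis
$$L=\partial_{\bar z}-\lambda^2\partial_z+i\lambda\partial_s,\qquad M=\partial_t+i\partial_s-2\lambda\partial_z .\tag{5.1}$$
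The change of basis and its inverse are polynomial in $\lambda$. The fields $L$ and $V_i$ are tangent to $\Sigma$.

A *datum* is a smooth real superconnection $a$ on $\Sigma$ whose curvature obeys
$$F(L,V_i)=F(V_i,V_j)=0\quad\hbox{for all }\lambda.\tag{5.2}$$
The pull-back of any solution is a datum. For $N=0$ there is no condition. For $N=1$, an arbitrary connection $a^0$ and an arbitrary MW gaugino $(\Lambda,\bar\Lambda)$ on $\Sigma$ give the datum
$$a(V)=0,\qquad a(L)=a^0(L)+(\theta+\lambda\bar\theta)(\Lambda-\lambda\bar\Lambda).\tag{5.3}$$

We begin with uniqueness. Holmgren's theorem does not apply directly, since the equations are non-linear and the fields are only smooth. The frames reduce the question to the free equation.

**Theorem 3.** *Let $G$ be any closed subgroup of $GL(m,{\bf R})$.*

*(i) Two solutions with the same pull-back to a non-null hypersurface $S$ are related, near each point of $S$, by a gauge transformation equal to 1 on $S$.*

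*(ii) Two solutions on the double cone $|z|+|w|<R$ are gauge equivalent if their data agree on some neighbourhood in $\Sigma$ of the disc $|z|<R$, $s=0$.*

*(iii) For $0<T\le\infty$, a solution on $|t|<T$ is determined by its datum, up to a gauge transformation equal to 1 on $\Sigma$.*

*Proof.* (i) Take local frames $f,f'$ of the two solutions $A,A'$, for the group $GL(m,{\bf C})$. Since $S$ is non-null, all $\alpha$-planes are transverse to it. For $|\lambda|=1$, the restriction of $f'^{-1}f$ to $S$ is annihilated by the $V_i$, and is constant along the intersections of $S$ with the $\alpha$-planes.

We extend this restriction off $S$, keeping it constant along a direction in the $\alpha$-plane which is transverse to $S$ and smooth in $\lambda$. The extension $k=\sum_nk_n\lambda^n$ obeys $X_Ik=0$. Hence
$$\partial_{\bar j}k_n=\partial_jk_{n-1}\quad(j=1,2),\qquad(\partial_1\partial_{\bar2}-\partial_2\partial_{\bar1})\,k_n=0,\tag{5.4}$$
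where the derivatives refer to $\zeta^1,\zeta^2$. The last operator is a constant multiple of $\Box$.

For $n<0$ we have $k_n=0$ on $S$. So $dk_n=c_n\nu$ on $S$, with $\nu$ the conormal, and eq. (5.4) gives $\nu_{\bar j}c_n=\nu_jc_{n-1}$. As $\nu$ is non-null, $\nu_1\nu_{\bar2}-\nu_2\nu_{\bar1}\ne0$, and therefore $c_n=0$.

By Holmgren's theorem [15], a solution of $\Box u=0$ on an open set $U$ with zero Cauchy data on a non-characteristic $S$ vanishes on a neighbourhood of $S\cap U$ that depends only on $S$ and $U$. So all the $k_n$ with $n<0$ vanish on a common neighbourhood. There $g=f'kf^{-1}$ is holomorphic in $D$, and
$$X_Ig+A'(X_I)\,g-g\,A(X_I)=0,\qquad g|_S=1 .$$
For $|\lambda|=1$, these equations express $g$ as the ratio of the two parallel transports from $S$ along the chosen direction. Hence $g$ is valued in $\mathcal G$, and in particular real. It is therefore independent of $\lambda$, and $dg+A'g-gA=0$.

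(ii) Put both solutions into the radial gauge $A(t\partial_t+s\partial_s)=0$, by transformations equal to 1 at $w=0$. The transformation given by (i) then equals 1 at $w=0$ and is constant along the radial lines. So $A=A'$ near the disc.

Suppose the support $Z$ of $A-A'$ is not empty, and put
$$\varphi=|w|+\kappa\sqrt{|z|^2+\epsilon^2}.$$
For $\kappa<1$ close to 1 and small $\epsilon>0$, the function $\varphi$ takes a value below $\kappa R$ on $Z$. The corresponding sublevel set is compact in the cone. So $\varphi$ attains its minimum on $Z$, at a point $q$ with $w\ne0$.

The level surface of $\varphi$ through $q$ is non-null, because $\kappa<1$. It is transverse to the radial lines, and $A=A'$ on it by continuity. The transformation given by (i) equals 1 on this surface and is radially constant. Hence $A=A'$ near $q$, a contradiction.

(iii) Translates of the cones with $R<T$ along $\Sigma$ cover the slab. On each of them, the transformation from (ii) is parallel and equals 1 on the disc, hence on all of $\Sigma$ within the cone. Any non-empty overlap of two cones is convex and meets $\Sigma$. So these transformations agree on the overlaps. ∎

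As in the linear theory [9], most data have no solution. For example, by (ii), a global solution whose datum vanishes for $s>0$ is pure gauge. We now identify the data that do have one.

A *frame of a datum* is a smooth $\mathcal G_c$-valued function $f$ on $\Sigma\times\bar D$, holomorphic in $\lambda$, with
$$(L+a(L))f=0,\qquad(V_i+a(V_i))f=0 .\tag{5.5}$$

**Theorem 4.** *For compact connected $G$, a datum is the pull-back of a smooth solution on ${\bf R}^{2,2}$ if and only if it has a frame. The same is true for germs at a point of $\Sigma$.*

*Proof.* Necessity follows by restricting the frame of Theorem 1 to $\Sigma$.

For sufficiency, let $|\lambda|=1$ and consider the projection onto $\Sigma$,
$$\pi_\lambda(z,t,s,\theta)=(z+t\lambda,\,s,\,\theta).$$
It maps $L,M,V_i$ to $L,\bar\lambda L,V_i$. So the curvature of $\pi_\lambda^*a$ vanishes on the $X_I$, and $f\circ\pi_\lambda$ is parallel along them. Factorize $f\circ\pi_\lambda=\Psi b$ by (a). The real connections
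$$\mathcal B=\Psi^{-1}(d+\pi_\lambda^*a)\Psi$$
have $\mathcal B(X_I)=-(X_Ib)b^{-1}$, and Lemma 4 gives a solution $A$.

At $t=0$ the loop $f$ is already holomorphic, so $\Psi=1$. Thus $A(L)=a(L)$ and $A(V_i)=a(V_i)$ on $\Sigma$ for all $\lambda$, which means that $A$ pulls back to $a$. For germs, the same argument applies near the point. ∎

Finally, we give a directly checkable condition, which involves neither the size of the datum nor its decay.

**Theorem 5.** *Let $G$ be compact and connected, and $0<T\le\infty$. Suppose the coefficients of a datum extend to smooth functions on $\{z\in{\bf C},\ |{\rm Im}\,s|<T\}$ that are holomorphic in $s$. Then the datum is the pull-back of a smooth solution on $|t|<T$.*

*Proof.* For $|t|<T$ and $\lambda$ on the whole Riemann sphere, define
$$Q(z,t,s,\theta,\lambda)=\left(z+{2t\lambda\over1+|\lambda|^2},\ \ s-it\,{1-|\lambda|^2\over1+|\lambda|^2},\ \ \theta\right).\tag{5.6}$$
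This lies in the domain of the extended datum, and $Q=\pi_\lambda$ for $|\lambda|=1$. Differentiation gives, modulo $\partial_{\bar s}$,
$$Q_*L=L,\qquad Q_*M={2\bar\lambda\over1+|\lambda|^2}\,L,\qquad Q_*\partial_{\bar\lambda}={2t\over(1+|\lambda|^2)^2}\,L,\qquad Q_*V_i=V_i .\tag{5.7}$$
The curvature of the extended datum is annihilated by $\partial_{\bar s}$, and obeys eq. (5.2) by analytic continuation. Hence the curvature of $Q^*a$ vanishes on the span of $\partial_{\bar\lambda}$ and the $X_I$.

At a fixed space-time point, let $\alpha$ be the $(0,1)$-part of $Q^*a$ on the $\lambda$-sphere. We claim that the linear problem
$$\bar\partial\Psi+\alpha\Psi=0,\qquad\Psi(1)=1\tag{5.8}$$
has a unique solution. The argument is the one behind the factorization of positive matrices [16].

The reflection $\lambda\to1/\bar\lambda$ conjugates the second entry of $Q$ and fixes the others. Since $a$ is real, if $v$ solves $\bar\partial v+\alpha v=0$, so does $v^\sharp(\lambda)=\overline{v(1/\bar\lambda)}$.

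First drop the nilpotent part of $\alpha$, and let $v$ be a ${\bf C}^m$-valued solution. The matrix $\alpha$ is antisymmetric, so $(v^\sharp)^{\rm T}v$ is holomorphic, hence constant. On the circle it equals $|v|^2$. If $v(1)=0$, then $v$ vanishes on the circle. It then vanishes everywhere, because it is holomorphic in suitable local trivializations. So the map
$$v\mapsto(\bar\partial v+\alpha v,\ v(1))$$
is injective. Between the Hölder spaces $C^{n+1,1/2}$ and $C^{n,1/2}\times{\bf C}^m$, it is a compact perturbation of the isomorphism obtained at $\alpha=0$. It is therefore invertible. The nilpotent part of $\alpha$ adds only triangular terms, so the claim follows, together with smooth dependence of $\Psi$ on the space-time point.

Uniqueness gives $\Psi^\sharp=\Psi$, and Liouville's theorem gives $\Psi^{\rm T}\Psi=1$. By (c), $\Psi$ is valued in $\mathcal G_c$, and hence in $\mathcal G$ on the circle.

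Now put $\mathcal B=\Psi^{-1}(d+Q^*a)\Psi$. We have $\mathcal B(\partial_{\bar\lambda})=0$ by eq. (5.8). The vanishing of the curvature on $\partial_{\bar\lambda},X_I$ then says that $\mathcal B(X_I)$ is holomorphic in $\lambda$. For fixed $\lambda$ on the circle, $\mathcal B$ is real, and Lemma 4 gives a solution $A$. At $t=0$ we have $\alpha=0$ and $\Psi=1$, so $A$ pulls back to $a$. ∎

Two bosonic examples, valid for every $N$, show that Theorem 5 is sharp. First, for a non-zero $Y\in\mathfrak g$, the field
$$A=Y\left({d\bar z\over w-T}+{dz\over\bar w-T}\right)$$
is a solution on $|t|<T$, with a datum holomorphic in $|{\rm Im}\,s|<T$. Its curvature blows up at $w=T$. By Theorem 3, no smooth solution with this datum exists on a wider slab.

Second, compactness cannot be dropped. In $sl(2,{\bf R})$ take $e_1=\tau_3/2$, $e_2=\tau_1/2$ and $e_3=i\tau_2/2$, where the $\tau$'s are the Pauli matrices. Then $[e_1,e_2]=e_3$, $[e_3,e_2]=e_1$ and $[e_1,e_3]=e_2$, so that
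$$A={e_1\,dx+e_2\,dy+e_3\,ds\over1-t}$$
solves eq. (2.3). Its datum is constant, but ${\rm tr}\,F_{xy}^2$ blows up at $t=1$. Every non-compact semisimple algebra contains $sl(2,{\bf R})$. Among semisimple gauge algebras, therefore, Theorem 5 holds exactly for the compact ones.

## 6. Concluding remarks

The MW constraint of ref. [2], together with its extensions to all $N$, defines a deterministic two-time system whose smooth global solutions are completely described by eq. (4.1). For a compact gauge group, data that are entire in the second time never develop singularities. This includes data that are trigonometric polynomials in $s$, as is natural when the second time is compactified on a circle.

The problem is still not well posed in $C^\infty$ in Hadamard's sense. For $N=0$, polynomial data are dense and have global solutions by Theorem 5. Non-flat compactly supported data are also dense, and have none by Theorem 3. The frame condition of Theorem 4 is the exact dividing line. It plays the role that the non-local constraint of Craig and Weinstein [9] plays for the free equation.

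We have not treated the self-dual supergravity also proposed in ref. [2]. There the $X_I$ themselves become dynamical, and both the constant-coefficient estimate (3.2) and the positivity used in Theorem 5 would need replacements.
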